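\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{classthm}{Classification Theorem}
\newtheorem*{introcor}{Corollary}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fsp}{\mathfrak{sp}}
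\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\chara}{\mathrm{char}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{The sharp big monodromy theorem for degenerating abelian varieties in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parindent0em
\parskip1em

\maketitle

\begin{abstract}
Let $A$ be a $g$-dimensional abelian variety over a finitely generated field, with endomorphism ring $\Zz$ and with semistable reduction of toric dimension $t\ge 1$ at some place. For $t=1$ it is known that $A$ has big monodromy. We determine, in every characteristic, exactly which pairs $(g,t)$ force big monodromy. In positive characteristic we also find all monodromy Lie algebras which occur. There are more of them than in characteristic zero. In particular, for every prime $p$ we construct an abelian variety of dimension $28$ over a global field of characteristic $p$ whose monodromy is of type $E_7$.
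\end{abstract}

\section*{Introduction}

A single degenerate fibre can go a long way towards determining the Galois action on the torsion points of an abelian variety. The inertia group at such a fibre acts through unipotent elements of a very special shape, and few irreducible linear groups contain them. In this paper we work out exactly how much this local information says about the global image, for abelian varieties over finitely generated fields of any characteristic.

Let $A$ be a polarized abelian variety over a field $K$ with absolute Galois group $G_K$. For a prime $\ell\neq\chara(K)$ write $\Mon_K(A[\ell])$ for the image of $G_K$ in $\Aut(A[\ell])$. Following \cite{AGP}, $A$ has {\em big monodromy} if $\Mon_K(A[\ell])\supset \Sp(A[\ell])$ for almost all $\ell$. We say that $A$ is {\em of type $(g,t)$} if $\dim(A)=g$, the geometric endomorphism ring $\End(A)$ is $\Zz$, and $A$ has semistable reduction of toric dimension $t\geq 1$ at some discrete valuation of $K$.

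Serre proved that in characteristic zero the condition $\End(A)=\Zz$ alone implies big monodromy when $g$ is $2$, $6$ or odd \cite[nos. 136, 137]{Se}, and Pink \cite{Pi} treated many more dimensions. Hall \cite{Ha} proved big monodromy for abelian varieties of type $(g,1)$ over global fields. Arias-de-Reyna, Gajda and Petersen \cite{AGP} extended his theorem to all finitely generated fields. Larger values of $t$ have been studied over number fields. Lesin \cite{Le} considered $t=2$ and $t$ prime to $2g$, and Gajda and Hindry \cite{GH} treated all $t$, with the numerical exceptions given by lines (A) and (S) of the table below. These results for $t>1$ rest on the fact that the monodromy representation is minuscule and of classical type. This comes from Hodge--Tate theory and is false in positive characteristic, as B\"ultel has shown \cite{Bu1}, \cite{Bu2}. In positive characteristic we know of no earlier result of this kind beyond $t=1$.

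The following table lists triples $(\fg,V,t)$, where $V$ is an irreducible symplectic representation of dimension $2g$ of a simple Lie algebra $\fg$.

{\small
$$\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
 & \fg & V & \text{range} & 2g & t\\ \hline
\text{(A)} & \fsl_{2k} & \Lambda^k & k\ge 3 \text{ odd} & \binom{2k}{k} & \binom{2k-2}{k-1}\\
\text{(S)} & \fso_m & \text{(half-)spin} & \substack{m\ge 11\\ m\equiv 3,4,5 \bmod 8} & 2^{\lfloor (m-1)/2\rfloor} & g/2 \text{ or } g\\
\text{(C)} & \fsp_{2n} & \Lambda^k_{\mathrm{prim}} & \substack{3\le k\le n\\ k\text{ odd}} & \binom{2n}{k}-\binom{2n}{k-2} & \binom{2n-2}{k-1}-\binom{2n-2}{k-3}\\
\text{(E)} & \mathfrak{e}_7 & V(\omega_7) & & 56 & 12
\end{array}$$}

Let $\cE_0$ be the set of pairs $(g,t)$ which appear in lines (A) and (S). For a prime $p$ let $\cE_p$ be the set of pairs which appear anywhere in the table.

\begin{mainthm}[cf. Thm. \ref{main}]
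Let $p$ be zero or a prime, and let $1\le t\le g$. Every abelian variety of type $(g,t)$ over every finitely generated field of characteristic $p$ has big monodromy if and only if $(g,t)\notin\cE_p$. For each $(g,t)\in\cE_p$ there is a principally polarized counterexample over a global field of characteristic $p$.
\end{mainthm}

For $g\le 100$ the pairs in $\cE_0$ are $(10,6)$, $(16,8)$, $(16,16)$, $(32,16)$ and $(32,32)$. In positive characteristic one has to add $(7,5)$, $(24,14)$, $(28,12)$, $(55,27)$ and $(66,42)$.

The new case is $p>0$. For $p=0$ the criterion follows from \cite{GH} by specialization, and the examples come from Shimura varieties which go back to Satake \cite{Sa}; we include the short arguments. For $p>0$ we prove the following more precise statement, in which $\fg_\ell(A)$ is the semisimple part of the Lie algebra of the $\ell$-adic Galois image.

\begin{classthm}[cf. Thm. \ref{class}]
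Let $A$ be of type $(g,t)$ over a finitely generated field of characteristic $p>0$, and let $\ell\ne p$. Then either $\fg_\ell(A)=\fsp(V_\ell A)$, or $(\fg_\ell(A),V_\ell A,t)$ becomes an entry of the table over $\ol{\Qq}_\ell$. Every entry of the table occurs, for every $p$.
\end{classthm}

The proof has two parts. To restrict the monodromy we replace Hodge--Tate theory by an argument with slopes. The simple factor which contains the local monodromy uses up the whole interval $[0,1]$ of slopes available to an abelian variety, so there is no room for a second factor. The rest of this part is Lie theory, and it is done in the Appendix.

The harder part is to realize lines (C) and (E), which do not arise from abelian varieties in characteristic zero. The examples in \cite{Bu1}, \cite{Bu2} have extra endomorphisms, and to our knowledge no abelian variety of dimension $28$ with monodromy $E_7$ was known. We place a $\Qq$-form $I$ of the required group inside the endomorphism algebra of a supersingular abelian variety, and we take the Zariski closure $W$ of all $I(\Qq_\ell)$-Hecke translates of a modular curve through that point. In Section \ref{hecke} we bound $\dim(W)$ from above by counting congruences between the translates. We also bound it from below, under the assumption that $W$ has full symplectic monodromy. For $E_7$ the two bounds are $68$ and $78$, so the assumption is false.

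\begin{introcor}[cf. Cor. \ref{small}, \ref{newton}]
Let $A$ be of type $(g,t)$ over a finitely generated field $K$. Then $A$ has big monodromy in each of the following cases.
\begin{enumerate}
\item[i)] $t\le 4$, or $t=5$ and $g\neq 7$.
\item[ii)] $\chara(K)>0$, $A$ is ordinary and $(g,t)\notin\cE_0$.
\end{enumerate}
On the other hand, the analogue of Serre's theorem fails for $g=7$ in every positive characteristic.
\end{introcor}

We do not bound the exceptional primes $\ell$, and we make no claim about the Mumford--Tate conjecture for $(g,t)\in\cE_0$.

\section{Notation and background material}

Let $A$ be a polarized abelian variety over a finitely generated field $K$. The letter $\ell$ always denotes a prime different from $\chara(K)$. Let $\rho_\ell$ be the representation of $G_K$ on $V_\ell A=T_\ell A\otimes\Qq_\ell$, and put
$$\fg_\ell(A):=\Lie(\rho_\ell(G_K))\cap\fsp(V_\ell A).$$
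This Lie algebra does not change under finite extensions of $K$. We write $\End^0$ for $\End\otimes\Qq$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bou}, and $\theta$ is the highest root.

By the theorems of Faltings, Zarhin and Mori (cf. \cite{FW}, \cite{Za}), $\Lie(\rho_\ell(G_K))$ acts semisimply on $V_\ell A$ with commutant $\End(A)\otimes\Qq_\ell$. Hence $\End(A)=\Zz$ if and only if $\fg_\ell(A)$ acts absolutely irreducibly. In that case $\fg_\ell(A)$ is semisimple, and the Zariski closure of $\rho_\ell(G_K)$ has Lie algebra $\fg_\ell(A)\oplus\Qq_\ell\cdot\mathrm{Id}$.

Suppose that $A$ has semistable reduction of toric dimension $t$ at a discrete valuation whose residue characteristic is not $\ell$. By \cite[Exp. IX, \S\S2--3]{SGA7}, the inertia group acts through $\exp(\Zz_\ell N)$ for an element $N\in\fg_\ell(A)$ with
\begin{equation}\label{N}
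N^2=0,\qquad \mathrm{rank}(N)=t,\qquad \rho_\ell(\delta)N\rho_\ell(\delta)^{-1}=\chi_\ell(\delta)N.
\end{equation}
Here $\delta$ runs through the decomposition group and $\chi_\ell$ is the cyclotomic character.

The next two propositions are consequences of known results. They reduce our problem to the computation of $\fg_\ell(A)$ over global fields.

\begin{prop}\label{crit}
Let $K$ be a global field and $\End(A)=\Zz$. The following are equivalent: a) $\fg_\ell(A)=\fsp(V_\ell A)$ for one $\ell$; b) the same holds for all $\ell$; c) $A$ has big monodromy.
\end{prop}

{\em Proof.} Assume a). The rank of the algebraic monodromy group is independent of $\ell$ (cf. \cite[no. 133]{Se}, \cite{LP}). So for every $\ell$ the algebra $\fg=\fg_\ell(A)\otimes\ol{\Qq}_\ell$ contains a Cartan subalgebra of $\fsp_{2g}$. The roots of $\fsp_{2g}$ are the differences of distinct weights of the standard module. Call two weights equivalent if they are equal or differ by a root of $\fg$. This is an equivalence relation, because the roots of $\fg$ form a closed symmetric set. Each class spans a $\fg$-submodule. By irreducibility there is only one class, which gives b).

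Assume b). For large $\ell$ there is then a hyperspecial subgroup of $\Sp(V_\ell A)$ all of whose elements are scalar multiples of elements of $\rho_\ell(G_K)$. For number fields this is a theorem of Wintenberger (cf. \cite[Thm. 1.3(a)]{HL}), and for function fields it follows from \cite[Thms. 1.1, 1.2]{CHT}. The scalars are units, as one sees from determinants. So this maximal compact subgroup preserves $T_\ell A$ and equals $\Sp(T_\ell A)$. Taking commutators gives c), since $\Sp_{2g}(\Ff_\ell)$ is perfect for $\ell\ge 5$.

Assume c). For large $\ell$ the closed commutator subgroup of $\rho_\ell(G_K)$ is a closed subgroup of $\Sp_{2g}(\Zz_\ell)$ which maps onto $\Sp_{2g}(\Ff_\ell)$. It equals $\Sp_{2g}(\Zz_\ell)$ by \cite[no. 137, Lemme 1]{Se}. This gives a).\hfill$\Box$

\begin{prop}\label{spec}
Let $A$ be of type $(g,t)$ over a finitely generated field $K$, and fix $\ell$. Then $A$, with its polarization, has a specialization $A_0$ of type $(g,t)$ over a global field $K_0$ of the same characteristic, such that
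$$\fg_\ell(A_0)=\fg_\ell(A)\quad\text{and}\quad \Mon_{K_0}(A_0[\ell'])\subset\Mon_K(A[\ell'])\ \text{ for all }\ell'\ne\chara(K).$$
In positive characteristic we may require that $A_0$ and $A$ have the same Newton polygon.
\end{prop}

{\em Proof.} Let $v$ be the given valuation. The connected N\'eron model of $A$ descends to a semiabelian scheme over a finitely generated subring $R$ of the valuation ring, with fraction field $K$. The toric dimension of the fibres is a constructible function, and it equals $t$ at the centre of $v$. Hence it equals $t$ at some closed point $z$ of $\Spec(R)$.

Put $\cO=\Zz$ if $\chara(K)=0$. Otherwise put $\cO=\Ff_p[s]$, where $s\in R$ belongs to a separating transcendence base of $K$. Let $F$ be the fraction field of $\cO$, and let $\varpi\in\cO$ generate the prime below $z$. Choose a nonzero $f\in\varpi R$ such that $X=\Spec(R[1/f]\otimes_\cO F)$ admits an \'etale map $\phi$ to an affine space $\mathbb{A}^n_F$, and such that $A$ extends to a polarized abelian scheme over $X$. In positive characteristic we also arrange that the Newton polygon is constant on $X$.

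There is a one-dimensional integral closed subscheme of $\Spec(R)$ through $z$ on which $f$ does not vanish identically. Its generic point $y_0$ is a closed point of $X$. The residue field $F_0$ of $y_0$ has a place $u$, lying over $\varpi$, at which $y_0$ reduces to $z$. As $R$ is finitely generated, every point of $X(F_{0,u})$ close to $y_0$ also reduces to $z$. At such a point the abelian variety has semistable reduction of toric dimension $t$.

Let $X_1$ be the component of $X_{F_0}$ through $y_0$, and let $\Pi$ be the image of $\pi_1(X_1)$ in $\Aut(T_\ell A)$. It is open in $\rho_\ell(G_K)$. The Frattini subgroup of $\Pi$ is open \cite[\S 10.6]{Se2}, so it defines a connected finite \'etale cover $X_2\to X_1$. By Hilbert's irreducibility theorem there are points $a\in F_0^n$, as close to $\phi(y_0)$ at $u$ as we wish, over which the fibre of $X_2$ is the spectrum of a field. Indeed, separable Hilbert sets contain points $a'$ with coordinates integral over $\cO$ \cite[Thm. 13.3.5]{FJ}, and we may substitute $a=\phi(y_0)+\varpi^m a'$. Since $\phi$ is \'etale, such a point $a$ lifts to a point $y\in X_1(F_{0,u})$ close to $y_0$.

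Put $K_0=F_0(y)$ and let $A_0$ be the fibre at $y$. The image of $G_{K_0}$ in $\Pi$ maps onto the Frattini quotient, so it is $\Pi$. Hence $\fg_\ell(A_0)=\fg_\ell(A)$ and $\End(A_0)=\Zz$. The inclusions modulo $\ell'$ hold because $G_K\to\pi_1(X)$ is surjective.\hfill$\Box$

\section{Finiteness properties of Hecke orbits}\label{hecke}

In this section $p$ and $\ell\ge 3$ are distinct primes, and $\Ff$ is an algebraic closure of $\Ff_p$, viewed as a residue field of the ring $\ol{\Zz}$ of algebraic integers. We fix a compatible system of $\ell$-power roots of unity.

Let $\cA$ be the moduli scheme over $\ol{\Zz}[1/\ell]$ of $g$-dimensional principally polarized abelian schemes with symplectic level $\ell$ structure. It is defined over $\Zz[1/\ell,\zeta_\ell]$. Let $\pi:\cA_\infty\to\cA$ be the limit of the covers of level $\ell^n$. It is a pro-\'etale Galois cover with group
$$U=\ker(\Sp_{2g}(\Zz_\ell)\to\Sp_{2g}(\Ff_\ell)).$$
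Points of $\cA_\infty$ can be described as triples $(X,\lambda,\eta)$, where $\eta:\Qq_\ell^{2g}\to V_\ell X$ is a symplectic isomorphism. Two triples are identified if they are related by an $\ell$-power quasi-isogeny which respects the polarization $\lambda$ and $\eta$. The group $\Sp_{2g}(\Qq_\ell)$ acts on the scheme $\cA_\infty$ from the right by $\eta\mapsto\eta b$.

We use two facts from \cite[IV.6.7, V.2.5, V.5.8]{FC}. First, $\cA$ has a projective toroidal compactification, over which the universal family extends to a semiabelian scheme. Second, a power of the Hodge line bundle extends to an ample line bundle $\cL$ on the minimal compactification $\cA^*$. The pullback of $\cL$ to the toroidal compactification is the same power of the Hodge line bundle of the semiabelian scheme.

\begin{defi}
A principally polarized abelian variety is {\em $t$-split} if it is geometrically a product $E_1\times\dots\times E_g$ of elliptic curves with the product polarization, where $E_1,\dots,E_t$ are isogenous to each other and have transcendental $j$-invariants, and the remaining $j$-invariants are algebraic over the prime field.
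\end{defi}

\begin{lemm}\label{val}
Let $F$ be a finite field or a number field, and let $W$ be an integral closed subscheme of $\cA_F$. Assume that the abelian variety at some point of $W$ is geometrically isogenous to a $t$-split one, with $t\ge1$. Then the generic abelian variety over $W$ has semistable reduction of toric dimension $t$ at some discrete valuation of $F(W)$.
\end{lemm}

{\em Proof.} A finite extension of the residue field of the given point has a discrete valuation, trivial on $F$, at which $j(E_1)$ has a pole and the reduction is semistable. The toric dimension there is $t$. Let $z$ be the centre of this valuation on the closure $\ol{W}$ of $W$ in the toroidal compactification. By the uniqueness of semiabelian models, the fibre at $z$ has toric dimension $t$. Now take a discrete valuation ring of $F(W)$ which dominates the noetherian local domain $\cO_{\ol{W},z}$.\hfill$\Box$

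We come to the upper bound for the dimension of a Hecke orbit closure. Let $C$ be a smooth connected curve over $\Ff$, and let $\cX/C$ be a principally polarized abelian scheme with level $\ell$ structure. Let $X_0$ be its fibre at a point $c\in C(\Ff)$. Choose a symplectic basis of $T_\ell X_0$. On the pointed universal pro-\'etale cover $\widetilde{C}$ of $C$ it extends to a trivialization $\eta$, which gives a morphism $\varphi:\widetilde{C}\to\cA_{\infty,\Ff}$. For $b\in\Sp_{2g}(\Qq_\ell)$ put
$$\varphi_b:=\pi\circ(\varphi\cdot b):\widetilde{C}\to\cA_\Ff.$$
We regard the ring $\End(\cX)$ of endomorphisms over $C$ as a subring of $\End(X_0)$, and we denote the Rosati involution by $\dagger$.

\begin{prop}\label{upper}
Let $I$ be a semisimple $\Qq$-subgroup of the unitary group of $(\End^0(X_0),\dagger)$, with Lie algebra $\fri$. Assume that $\pi_1(C,c)$ acts on $V_\ell X_0$ through $I(\Qq_\ell)$. Put
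$$e:=\dim(\fri)-\dim(\fri\cap\End^0(\cX)).$$
Then the Zariski closure $W$ of $\bigcup_{b\in I(\Qq_\ell)}\varphi_b(\widetilde{C})$ has dimension at most $e+1$.
\end{prop}

The proof combines Drinfeld's rigidity lemma (cf. \cite[\S1.1]{Ka}) with a count of sections of the kind used in algebraization theorems, for instance in \cite{Bost}.

{\em Proof.} Write $\widehat{\cO}_{C,c}=\Ff[[s]]$ and $R_m=\Ff[[s]]/(s^{p^m})$. Let $\psi_b\in\cA(\Ff[[s]])$ be the germ of $\varphi_b$ at the base point of $\widetilde{C}$.

{\bf Claim 1.} {\em The germs $\psi_b$, for $b\in I(\Qq_\ell)$, have only $O(p^{me})$ distinct images in $\cA(R_m)$.}

Reduction embeds $\End(\cX_{R_m})$ in $\End(X_0)$, compatibly with $\dagger$. The $p^m$-th power map of $R_m$ factors through $\Ff$. Hence the Frobenius twist $\cX_{R_m}^{(p^m)}$ is the constant abelian scheme with fibre $X_0^{(p^m)}$. For $\alpha\in\End(X_0)$ the composite $\mathrm{Ver}^m\circ\alpha^{(p^m)}\circ\mathrm{Fr}^m$ is therefore an endomorphism of $\cX_{R_m}$, and it lifts $p^m\alpha$. Thus
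\begin{equation}\label{lift}
\End(\cX_{R_m})\supset\End(\cX)+p^m\End(X_0).
\end{equation}
Define
$$\Gamma=I(\Qq)\cap\End(X_0)[1/\ell],\qquad \Gamma_m=I(\Qq)\cap\End(\cX_{R_m})[1/\ell].$$
These are groups, because $\gamma^{-1}=\gamma^\dagger$ on $I$. An element $\gamma\in\Gamma_m$ is an $\ell$-power quasi-isogeny from $(\cX_{R_m},\lambda,\eta b)$ to $(\cX_{R_m},\lambda,\eta\gamma b)$. So the image of $\psi_b$ in $\cA(R_m)$ depends only on the class of $b$ in
$$\Gamma_m\backslash I(\Qq_\ell)/(U\cap I(\Qq_\ell)).$$
With $\Gamma$ in place of $\Gamma_m$ this set is finite, by the finiteness of class numbers \cite[Thm. 5.1]{PR}. It remains to show that $[\Gamma:\Gamma_m]=O(p^{me})$.

Consider the compact $p$-adic Lie groups
$$H=I(\Qq_p)\cap(\End(X_0)\otimes\Zz_p)^\times,\qquad H'=H\cap(\End(\cX)\otimes\Zz_p)^\times.$$
Then $\Gamma\subset H$ and $\dim(H)-\dim(H')=e$. Let $H_m$ be the normal subgroup of $H$ formed by the elements which are congruent to $1$ modulo $p^m$. The right hand side of (\ref{lift}) has $p$-power index in $\End(X_0)$, so membership in it can be tested after tensoring with $\Zz_p$. This shows that $\Gamma\cap H'H_m\subset\Gamma_m$. The image modulo $p^m$ of a closed $d$-dimensional subgroup of $\mathrm{GL}_n(\Zz_p)$ has order between two positive constant multiples of $p^{md}$, as one sees with the logarithm. Hence
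$$[\Gamma:\Gamma_m]\le[H:H'H_m]=\frac{[H:H_m]}{[H':H'\cap H_m]}=O(p^{me}).$$
This proves Claim 1.

{\bf Claim 2.} {\em There is a constant $\kappa$ with the following property. If $p^m>\kappa r$, and if $f\in H^0(\cA^*_\Ff,\cL^{r})$ satisfies $\psi_b^*f\equiv 0 \bmod s^{p^m}$ for all $b\in I(\Qq_\ell)$, then $f$ vanishes on $W$.}

Let $\kappa$ be the degree of the pullback of $\cL$ to the smooth completion of $C$. Fix $b\in I(\Qq_\ell)$. The map $\varphi_b$ factors through a connected finite \'etale cover $C_b\to C$, say of degree $d$, and it extends to a map $\ol{C}_b\to\cA^*_\Ff$ on the smooth completion. The abelian scheme which it classifies is related to $\cX_{C_b}$ by an isogeny of $\ell$-power degree. Both have semistable reduction, because of the level structure. The isogeny is \'etale on the connected N\'eron models, so it identifies their Hodge bundles. Hence $\varphi_b^*\cL^{r}$ has degree $d\kappa r$ on $\ol{C}_b$.

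There are $d$ points of $C_b$ over $c$. The germ of $\varphi_b$ at each of them is $\psi_{\delta b}$ for some $\delta$ in the image of $\pi_1(C,c)$, and $\delta b\in I(\Qq_\ell)$ by assumption. So $\varphi_b^*f$ has at least $dp^m>d\kappa r$ zeros, counted with multiplicity, and it vanishes identically. This proves Claim 2.

Given $r$, take the least $m$ with $p^m>\kappa r$. By Claim 1, the hypothesis of Claim 2 amounts to $O(p^{me}\cdot p^m)=O(r^{e+1})$ linear conditions on $f$. So the restrictions to $W$ of the sections of $\cL^r$ form a space of dimension $O(r^{e+1})$. Since $\cL$ is ample, $\dim(W)\le e+1$.\hfill$\Box$

Next we study the monodromy of an orbit closure. The idea that Hecke symmetries normalize the monodromy group is taken from Chai \cite{Ch2}, who treats orbits of the full symplectic group.

\begin{prop}\label{lower}
Let $\fri_\ell\subset\fsp_{2g}(\Qq_\ell)$ be a split simple subalgebra which acts absolutely irreducibly, and let $G\subset \Sp_{2g}(\Qq_\ell)$ be generated by the exponentials of its nilpotent elements. Let $x\in\cA_{\infty,\Ff}$ be a point with $t$-split abelian variety, where $t\geq1$. Let $W$ be the Zariski closure of $\pi(xG)$, and let $W'$ be a component of maximal dimension, defined over $\Ff_q$. Let $A$ be the generic abelian variety over $\Ff_q(W')$.
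\begin{enumerate}
\item[a)] $A$ is of type $(g,t)$, and $\fg_\ell(A)\supset\fri_\ell$ in a suitable symplectic basis.
\item[b)] If $\fg_\ell(A)=\fsp_{2g}$, then $\dim(W)\ge t(t+1)/2$.
\end{enumerate}
\end{prop}

{\em Proof.} Part a). The component $W'$ contains a point $\pi(xb_0)$ with $b_0\in G$. By Lemma \ref{val}, $A$ has semistable reduction of toric dimension $t$ at some discrete valuation.

The closure $W_\infty$ of $xG$ is stable under $G$. It maps onto $W$, because $\pi$ is a closed map. Choose $\xi\in W_\infty$ over the generic point of $W'$. For $b\in G$ the residue field of $\xi b$ has transcendence degree $\dim(W)$ over $\Ff$, so $\pi(\xi b)$ is a generic point of $W$. The fibres of $\pi$ are the $U$-orbits. Therefore
\begin{equation}\label{fin}
\xi G\ \text{ is contained in finitely many $U$-orbits.}
\end{equation}
The stabilizer of $\xi$ in $U$ is the image of the absolute Galois group of $\Ff(W')$. Let $\fh$ be its Lie algebra. It is semisimple by \cite[1.3.9, 3.4.13]{De}, and it is nonzero because it contains the element $N$ of (\ref{N}). The Lie algebra attached in the same way to $\xi b$ is $b^{-1}\fh b$.

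Let $P$ be the orthogonal projection of $\fsp_{2g}(\Qq_\ell)$ onto $\fh$ with respect to the trace form. By (\ref{fin}) and the compactness of $U$, the $G$-conjugates of $P$ form a bounded set. Let $Y\in\fri_\ell$ be nilpotent. The conjugate of $P$ by $\exp(uY)$ is a bounded polynomial function of $u\in\Qq_\ell$, so it is constant. The nilpotent elements generate $\fri_\ell$. Hence $\fri_\ell$ normalizes $\fh$.

Suppose that $\fri_\ell\not\subset\fh$. Then $\fri_\ell\cap\fh=0$, and $\fri_\ell+\fh$ is the direct sum of $\fh$ and another nonzero semisimple ideal. Over $\ol{\Qq}_\ell$ the irreducible representation of this algebra is a tensor product $V'\otimes V''$ with both factors of dimension $>1$. Since $\fri_\ell$ acts irreducibly on the product, it acts irreducibly on both factors. Then $\End(V')$ and $\End(V'')$ both contain the trivial and the adjoint representation of $\fri_\ell$. So the commutant of $\fri_\ell$ on $V'\otimes V''$ has dimension at least $2$, a contradiction.

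Thus $\fri_\ell\subset\fh$. In particular $\fh$ acts absolutely irreducibly, $\End(A)=\Zz$, and $\fh$ is its own normalizer in $\fsp_{2g}$. As $\fh$ is an ideal of $\fg_\ell(A)$, we get $\fg_\ell(A)=\fh$.

Part b). Now every point of $\xi G$ has an open stabilizer, hence a finite $U$-orbit. By (\ref{fin}) the set $\xi G$ is finite. So the stabilizer of $\xi$ in $\Sp_{2g}(\Qq_\ell)$ is open and unbounded. By a theorem of Tits \cite{Pr} every proper open subgroup of $\Sp_{2g}(\Qq_\ell)$ is bounded, so the closure of $\xi$ is stable under the whole group. This closure maps onto $W'$ and hence meets $xb_0U$. It follows that it contains the orbit under $\Sp_{2g}(\Qq_\ell)$ of $x$, and of every specialization of $x$.

Specialize $x$ to a product $X'\times X''$ of principally polarized abelian varieties over $\Ff$, with $X'$ ordinary of dimension $t$. By Chai's theorem \cite{Ch1}, the $\ell$-power Hecke orbit of an ordinary point is Zariski dense in the moduli space of $t$-dimensional principally polarized abelian varieties. (It does not matter whether one allows similitudes: they only add the image of the $\Sp_{2t}(\Qq_\ell)$-orbit under one finite correspondence.) That moduli space has dimension $t(t+1)/2$, and taking the product with $X''$ is a quasi-finite map. Hence $\dim(W')\ge t(t+1)/2$.\hfill$\Box$

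\section{Monodromy computations}

We need two statements from Lie theory, which are proved in the Appendix. The first is a form of the known classification of quadratic modules, which is also the tool used in \cite{GH}.

\begin{prop}\label{quad}
Let $V$ be a symplectic space over an algebraically closed field of characteristic zero, and let $\fg\subset\fsp(V)$ be a semisimple subalgebra which acts irreducibly. Let $N\in\fg$ satisfy $N^2=0$ and have rank $t\ge1$.
\begin{enumerate}
\item[a)] $N$ lies in a simple ideal of $\fg$.
\item[b)] If $\fg$ is simple, then $\fg=\fsp(V)$ or $(\fg,V,t)$ is an entry of the table.
\end{enumerate}
\end{prop}

\begin{prop}\label{forms}
Let $(\fg,V,t)$ be an entry of the table. Let $D$ be a quaternion algebra over $\Qq$ with standard generators $i,j$, where $i^2<0$. In lines (C) and (E) assume that $D$ is definite. Then there are positive integers $a_1,\dots,a_g$ and a Lie subalgebra $\fri\subset M_g(D)$ over $\Qq$ with the following properties.
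\begin{enumerate}
\item[a)] The elements of $\fri$ are skew for the hermitian form $\sum_r a_r\ol{x}_ry_r$.
\item[b)] Over $\ol{\Qq}$, the inclusion $\fri\subset M_g(D)$ becomes isomorphic to $\fg\subset\End(V)$.
\item[c)] $\fri$ contains $\diag(d,\dots,d,0,\dots,0)$, with $t$ entries $d$, for every pure quaternion $d$. In lines (C) and (E) these elements span, over $\ol{\Qq}$, the subalgebra $\fsl_2$ of a long root.
\item[d)] In lines (A) and (S), $\fri$ contains $\diag(i,\dots,i)$.
\end{enumerate}
\end{prop}

We also need a result on slopes. Let $Y$ be a smooth geometrically connected curve over $\Ff_q$. Let $\cF$ be a lisse $\ol{\Qq}_\ell$-sheaf on $Y$ whose Frobenius eigenvalues are algebraic numbers, and let $w$ be a valuation of $\ol{\Qq}\subset\ol{\Qq}_\ell$ with $w(q)=1$. The {\em slopes} of $\cF$ at a closed point $y$ are the numbers $w(\alpha)/\deg(y)$, where $\alpha$ runs through the eigenvalues of the geometric Frobenius at $y$. The following statement rests on Abe's crystalline companions.

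\begin{thm}\label{slopes} {\bf (Drinfeld, Kedlaya \cite[Thm. 1.3.3 (i), (ii)]{DK})}
There is a number $m_w(\cF)$ such that the largest slope of $\cF$ at $y$ is at most $m_w(\cF)$ for all $y$, and is equal to $m_w(\cF)$ for all but finitely many $y$.
\end{thm}

\begin{prop}\label{simplep}
Let $A$ be of type $(g,t)$ over a global field $K$ of characteristic $p>0$. Then $\fg=\fg_\ell(A)\otimes\ol{\Qq}_\ell$ is simple for every $\ell\ne p$.
\end{prop}

{\em Proof.} After a finite extension of $K$ we may assume that the Zariski closure $\mathbf{G}$ of $\rho_\ell(G_K)$ is connected, and that the given place $y_0$ has degree one over the constant field $\Ff_q$. Let $Y$ be an affine curve with function field $K$ over which $A$ has good reduction, and let $\iota:Y\to\ol{Y}$ be its smooth completion.

By Proposition \ref{quad} a) we can write $\fg=\fg_1\oplus\fg_2$, where $\fg_1$ is a simple ideal containing the element $N$ of (\ref{N}). The adjoint action of $\mathbf{G}$ on $\fg_1$ and $\fg_2$ defines self-dual lisse sheaves $\cF_1$ and $\cF_2$ on $Y$. Put $V=V_\ell A\otimes\ol{\Qq}_\ell$. Both sheaves are subsheaves of $\End(V)$, so their Frobenius eigenvalues at $y$ are quotients of Weil numbers of the reduction $A_y$. We claim that for every $w$
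\begin{equation}\label{m1}
m_w(\cF_1)\ge 1.
\end{equation}
We argue as in Deligne's integrality theorem \cite[Exp. XXI, \S5]{SGA7}. Put $m=m_w(\cF_1)$. By self-duality all slopes of $\cF_1$ are $\ge -m$. The Euler product shows that the coefficient of $T^n$ in $L(Y,\cF_1,T)$ has valuation $\ge -mn$. The geometric monodromy group contains the derived group of $\mathbf{G}$. So $\cF_1$ has no geometric invariants or coinvariants, and the trace formula reads
$$L(Y,\cF_1,T)=\det\bigl(1-T\,\mathrm{Frob}\mid H^1_c(Y_{\Ff},\cF_1)\bigr).$$
By the theory of Newton polygons, every Frobenius eigenvalue on $H^1_c$ has valuation $\ge -m$. On the other hand $H^0(\ol{Y}_\Ff,\iota_*\cF_1)=0$, so the stalk of $\iota_*\cF_1$ at $y_0$ injects into $H^1_c$. This stalk is the space of inertia invariants in $\fg_1$. It contains $N$, and by (\ref{N}) the geometric Frobenius multiplies $N$ by $q^{-1}$. Hence $-1\ge -m$, which is (\ref{m1}).

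Suppose now that $\fg_2\neq0$. Then $V=V_1\otimes V_2$ with $\fg_r\subset\End(V_r)$, so $\cF_1\otimes\cF_2$ is a subsheaf of $\End(V)$. The slopes of an abelian variety lie in $[0,1]$, so those of $\End(V)$ lie in $[-1,1]$. By Theorem \ref{slopes} there is a point at which both $m_w(\cF_1)$ and $m_w(\cF_2)$ are attained. Therefore
$$m_w(\cF_1)+m_w(\cF_2)\le1.$$
With (\ref{m1}) and self-duality this shows that all slopes of $\cF_2$ vanish, at every point and for every $w$.

The Frobenius eigenvalues of $\cF_2$ are thus units at all places above $p$. Being quotients of Weil numbers, they are also units at the other finite places, all their conjugates have absolute value $1$, and their degrees are at most $4g^2$. By Kronecker's theorem they lie in a finite set of roots of unity. By Chebotarev's theorem the characteristic polynomial on $\fg_2$ takes finitely many values on $\mathbf{G}$. It is constant, since $\mathbf{G}$ is connected. So $\mathbf{G}$ acts unipotently on the nonzero semisimple ideal $\fg_2$ of its Lie algebra, which is absurd.\hfill$\Box$

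The counterpart over number fields is known, cf. \cite{GH}. We recall how it follows from Pink's results. The use of the rationality of $N$ goes back to Noot \cite{No}.

\begin{prop}\label{simple0}
Let $A$ be of type $(g,t)$ over a number field, with $(g,t)\notin\cE_0$. Then $\fg_\ell(A)=\fsp(V_\ell A)$ for some $\ell$.
\end{prop}

{\em Proof.} Since $\End(A)=\Zz$, there is a $\Qq$-simple Lie algebra $\fg$ with $\fg_\ell(A)\cong\fg\otimes\Qq_\ell$ for all $\ell$ in a set of density one \cite[Thm. 5.13]{Pi}. We remove the residue characteristic of the given place from this set. For $\ell$ in the set, the simple ideal of $\fg\otimes\ol{\Qq}_\ell$ which contains $N$ is defined over $\Qq_\ell$, because $N$ is. By Chebotarev's theorem every element of $G_\Qq$ therefore fixes a simple ideal of $\fg\otimes\ol{\Qq}$. But $G_\Qq$ permutes these ideals transitively, and a transitive group of degree $>1$ contains an element without fixed points. So $\fg$ is absolutely simple, and Proposition \ref{quad} b) applies. By \cite[Cor. 5.11]{Pi} the algebra $\fg_\ell(A)$ is of classical type and $V_\ell A$ is minuscule. This excludes lines (C) and (E). Lines (A) and (S) are excluded by assumption.\hfill$\Box$

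We turn to the construction of examples. Say that $A$ {\em realizes} an entry $(\fg,V,t)$ at $\ell$ if $A$ is principally polarized of type $(g,t)$, and $(\fg_\ell(A),V_\ell A)$ becomes isomorphic to $(\fg,V)$ over $\ol{\Qq}_\ell$.

\begin{prop}\label{CE}
Let $p$ be a prime. Every entry in lines (C) and (E) is realized, at some $\ell$, over a finitely generated field of characteristic $p$.
\end{prop}

{\em Proof.} Let $E_0/\Ff$ be a supersingular elliptic curve, and apply Proposition \ref{forms} to $D=\End^0(E_0)$. Let $I$ be the connected semisimple subgroup of the unitary group with Lie algebra $\fri$. Choose $\ell\ge3$, $\ell\neq p$, such that $\fri_\ell=\fri\otimes\Qq_\ell$ is split.

Let $C$ be a connected modular curve over $\Ff$ whose full level is the prime-to-$p$ part of $\ell a_1\cdots a_g$. Let $E/C$ be the universal elliptic curve, and let $c\in C(\Ff)$ be a point with fibre $E_0$. For $r\le t$ choose an isogeny $E\to E_r$ of degree $a_r$ over $C$. It exists, since we can use the level structure for the prime-to-$p$ part of $a_r$ and the Frobenius isogeny for the $p$-part. For $r>t$ choose a constant isogeny $E_0\times C\to E_r$ of degree $a_r$. Give
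$$\cX:=E_1\times_C\dots\times_C E_g$$
the product polarization. Its pullback to $E^t\times E_0^{g-t}$ is $\diag(a_1,\dots,a_g)$. So $\End^0(X_0)=M_g(D)$, and the Rosati involution is the adjoint for the form in Proposition \ref{forms} a).

The group $\pi_1(C,c)$ acts on $V_\ell X_0=(V_\ell E_0)^g$ through $\SL(V_\ell E_0)$, embedded diagonally in the first $t$ factors. By Proposition \ref{forms} c) this group lies in $I(\Qq_\ell)$. Hence Proposition \ref{upper} applies.

The algebra $\End^0(\cX)=M_t(\Qq)\times M_{g-t}(D)$ is the commutant in $M_g(D)$ of the elements in Proposition \ref{forms} c). So $e$ is the codimension in $\fg$ of the centralizer of a long root $\fsl_2$. This centralizer is $\fso_{12}$ in $\mathfrak{e}_7$ and $\fsp_{2n-2}$ in $\fsp_{2n}$. In line (E) we find
$$e+1=133-66+1=68<78=t(t+1)/2.$$
In line (C) we find $e+1=4n$. If $n=3$, then $t=5$ and $12<15$. If $n\ge4$, we note that $t$ is the dimension of the fundamental representation $\Lambda^{k-1}_{\mathrm{prim}}$ of $\fsp_{2n-2}$. So $t\ge 2n-2$, and $t(t+1)/2\ge(n-1)(2n-1)>4n$.

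Now apply Proposition \ref{lower} to $\fri_\ell$ and to the image $x$ under $\varphi$ of the generic point of $\widetilde{C}$. Since $G\subset I(\Qq_\ell)$, Proposition \ref{upper} gives
$$\dim(W)\le e+1<t(t+1)/2.$$
We obtain an abelian variety $A$ of type $(g,t)$ with $\fri_\ell\subset\fg_\ell(A)\ne\fsp_{2g}$. By Dynkin's theorem \cite[Thm. 1.5]{Dy}, an irreducible simple proper subalgebra of $\fsp(V)$ is maximal, apart from an explicit list of exceptions. This list contains no fundamental representation of $\fsp_{2n}$, and it does not contain the $56$-dimensional representation of $\mathfrak{e}_7$. Hence $\fg_\ell(A)=\fri_\ell$.\hfill$\Box$

\begin{prop}\label{AS}
Let $p$ be zero or a prime. Every entry in lines (A) and (S) is realized, at some $\ell$, over a finitely generated field of characteristic $p$.
\end{prop}

{\em Proof.} Apply Proposition \ref{forms} to $D=\End_\Qq(\Qq(\sqrt{-1}))$, where $i$ is multiplication by $\sqrt{-1}$ and $j$ is complex conjugation. Choose $I$ and $\ell$ as in the previous proof. Let $\beta$ be the principal Riemann form of $\Cc/\Zz[\sqrt{-1}]$, and choose lattices $L_r\supset\Zz[\sqrt{-1}]$ of index $a_r$. The form $\bigoplus a_r\beta$ is unimodular on $L=\bigoplus L_r$, and $I$ preserves it.

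The complex structure $\diag(i,\dots,i)$ is a point of the Siegel space of $L$, and it lies in $\fri$. Hence it defines a Shimura subdatum with group $\mathbb{G}_m\cdot I$. Let $\Omega$ be its orbit under the identity component of $I(\Rr)$. The image $Z$ of $\Omega$ in $\cA(\Cc)$ is a closed subvariety defined over a number field $F$, and it is finitely covered by the quotient of $\Omega$ by an arithmetic subgroup of $I$ (cf. \cite{De2}).

By Proposition \ref{forms} c), $I(\Rr)$ contains $\SL_2(\Rr)$, acting diagonally on the first $t$ summands. In particular $I(\Rr)$ is not compact, and the arithmetic subgroup is Zariski dense in $I$ by Borel's density theorem \cite[Thm. 4.10]{PR}. The Lie algebra of its $\ell$-adic closure is then a nonzero ideal of $\fri_\ell$, so it is $\fri_\ell$. As $\fri_\ell$ is its own normalizer in $\fsp_{2g}$, the generic abelian variety $B$ over $F(Z)$ satisfies $\fg_\ell(B)=\fri_\ell$. The orbit of the base point under $\SL_2(\Rr)$ contains a point whose abelian variety $E_1\times\dots\times E_g$ is $t$-split. By Lemma \ref{val}, $B$ is of type $(g,t)$. This settles the case $p=0$.

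Let $p>0$, and let $\tilde{x}\in\cA_\infty(\Cc)$ be given by this $t$-split point and a symplectic basis of $L$. The group $G$ of Proposition \ref{lower} lies in the image of $\widetilde{I}(\Qq_\ell)$, where $\widetilde{I}$ is the simply connected cover of $I$. By strong approximation \cite[Thm. 7.12]{PR}, every $b\in G$ lies in $\gamma U$ for some $\gamma$ which comes from $\widetilde{I}(\Qq)$ and preserves $L[1/\ell]$. Since $\widetilde{I}(\Rr)$ is connected, $\gamma$ preserves $\Omega$. Hence $\pi(\tilde{x}G)\subset Z(\Cc)$.

Choose a valuation ring $\cO$ of $\Cc$ with residue characteristic $p$, such that $j(E_1)$ lies in $\cO$ and has transcendental reduction. All the $E_r$ have good reduction, so $\tilde{x}$ extends to a point of $\cA_\infty(\cO)$. Let $x\in\cA_{\infty,\Ff}$ be the image of the closed point. Its abelian variety is $t$-split, and $\pi(xG)$ lies in the closure $\cZ$ of $Z$ in the moduli scheme over $\cO_F[1/\ell]$.

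Proposition \ref{lower} a) now gives an abelian variety $A$ of type $(g,t)$ with $\fg_\ell(A)\supset\fri_\ell$. Up to a finite extension of its base field, $A$ is the fibre at a point of the normalization of $\cZ$. The fundamental group of this normal scheme is a quotient of $G_{F(Z)}$. So $\dim\fg_\ell(A)\le\dim\fg_\ell(B)$, and $\fg_\ell(A)=\fri_\ell$.\hfill$\Box$

We can now prove the two theorems stated in the Introduction.

\begin{thm}\label{class}
Let $p$ be a prime.
\begin{enumerate}
\item[a)] Let $A$ be of type $(g,t)$ over a finitely generated field of characteristic $p$, and let $\ell\ne p$. Then $\fg_\ell(A)=\fsp(V_\ell A)$, or $(\fg_\ell(A),V_\ell A,t)$ becomes an entry of the table over $\ol{\Qq}_\ell$.
\item[b)] For every entry of the table there is an abelian variety over a global field of characteristic $p$ which realizes it at all $\ell\ne p$.
\end{enumerate}
\end{thm}

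{\em Proof.} Part a). By Proposition \ref{spec} we may assume that the base field is global. Then we apply Propositions \ref{simplep} and \ref{quad} b).

Part b). Propositions \ref{CE}, \ref{AS} and \ref{spec} give an abelian variety over a global field which realizes the entry at one $\ell$. For a pure semisimple compatible system on a curve over a finite field, the identity component of the algebraic monodromy group and its tautological representation are independent of $\ell$ after extension of scalars \cite[Thm. 1.4]{Chin}. So the entry is realized at all $\ell\neq p$.\hfill$\Box$

\begin{thm}\label{main}
Let $p$ be zero or a prime, and let $1\le t\le g$.
\begin{enumerate}
\item[a)] If $(g,t)\notin\cE_p$, then every abelian variety of type $(g,t)$ over a finitely generated field of characteristic $p$ has big monodromy.
\item[b)] If $(g,t)\in\cE_p$, then there is a principally polarized abelian variety of type $(g,t)$ over a global field of characteristic $p$ which does not have big monodromy.
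\end{enumerate}
\end{thm}

{\em Proof.} Part a). Let $A_0$ be a specialization of the given variety $A$ as in Proposition \ref{spec}. We have $\fg_\ell(A_0)=\fsp(V_\ell A_0)$ for some $\ell$, by Theorem \ref{class} a) if $p>0$ and by Proposition \ref{simple0} if $p=0$. By Proposition \ref{crit}, $A_0$ has big monodromy. The mod-$\ell$ monodromy groups of $A$ contain those of $A_0$, so $A$ has big monodromy as well.

Part b). Choose an entry of the table which puts $(g,t)$ in $\cE_p$. By Propositions \ref{CE}, \ref{AS} and \ref{spec} it is realized at some $\ell$ over a global field of characteristic $p$. By Proposition \ref{crit} the resulting abelian variety does not have big monodromy.\hfill$\Box$

\section{Applications}

We first record what the Main Theorem says for small toric dimension.

\begin{coro}\label{small}
An abelian variety of type $(g,t)$ with $t\le5$ over a finitely generated field $K$ has big monodromy, unless $(g,t)=(7,5)$ and $\chara(K)>0$. For every prime $p$ there is an abelian variety $A$ of dimension $7$ over a global field of characteristic $p$, with $\End(A)=\Zz$, which does not have big monodromy.
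\end{coro}

{\em Proof.} In lines (A), (S) and (E) we have $t\ge6$. In line (C) we have $t\ge2n-2\ge6$ if $n\ge4$, and $(g,t)=(7,5)$ if $n=3$. Now use Theorem \ref{main}.\hfill$\Box$

The exceptions which are special to positive characteristic can only occur for one Newton polygon.

\begin{coro}\label{newton}
Let $A$ be of type $(g,t)\notin\cE_0$ over a finitely generated field of characteristic $p>0$. If $A$ does not have big monodromy, then $t<g$, and the slopes of $A$ are $0$, $\frac12$ and $1$ with multiplicities $t$, $2(g-t)$ and $t$. In particular, $A$ has big monodromy if it is ordinary or if its $p$-rank exceeds $t$.
\end{coro}

{\em Proof.} By Proposition \ref{spec} we may assume that the base field is global. By Proposition \ref{crit} and Theorem \ref{class} we are in line (C) or (E). We use the notation of the proof of Proposition \ref{simplep}, and we write $\omega$ for the highest weight of $V$.

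Let $y$ be a closed point of $Y$. The semisimple part $\phi_y$ of the Frobenius at $y$ lies in a maximal torus of $\mathbf{G}$. The rule $\alpha(\nu)=w(\alpha(\phi_y))/\deg(y)$, for roots $\alpha$, defines a rational coweight $\nu$ of $\fg$, which we may take to be dominant. The slopes of $A_y$ are the numbers $\frac12+\chi(\nu)$, where $\chi$ runs through the weights of $V$. Hence $2\omega(\nu)\le1$. For almost all $y$ we have $\theta(\nu)\ge1$ by (\ref{m1}).

In both lines $2\omega-\theta$ is a combination, with positive coefficients, of all simple roots other than $\alpha_1$. Indeed, it is $2(\varepsilon_2+\dots+\varepsilon_k)$ in line (C), and $\alpha_2+\alpha_3+2(\alpha_4+\dots+\alpha_7)$ in line (E). So these simple roots vanish on $\nu$, and $\theta(\nu)=1$. This means that $\nu=\theta^\vee/2$. The eigenvalues of $\theta^\vee$ on $V$ are $-1,0,1$, with multiplicities $t$, $2(g-t)>0$ and $t$. Finally, $A_y$ has the same Newton polygon as $A$ for almost all $y$.\hfill$\Box$

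\section{Appendix. Proofs of Propositions \ref{quad} and \ref{forms}}

We use the tables of \cite{Bou} for root systems and for the parity of self-dual representations, and \cite{CM} for nilpotent elements.

{\em Proof of Proposition \ref{quad}.} Part a). Write $\fg=\bigoplus\fg_r$ with simple ideals $\fg_r$, and correspondingly $V=\bigotimes V_r$ and $N=\sum N_r$. Let $d_r\geq0$ be maximal with $N_r^{d_r}\neq0$ on $V_r$, and put $d=\sum d_r$. Then $N^d$ is a nonzero multiple of $\bigotimes N_r^{d_r}$. So $d=1$, and only one $N_r$ is nonzero.

Part b). Let $\omega$ be the highest weight of $V$. The closure of the orbit of $N$ contains a root vector for $\theta$, so this root vector has square zero on $V$. Hence $\omega(\theta^\vee)=1$. The representations with this property are:
\begin{itemize}
\item all fundamental representations in types $A$ and $C$;
\item the standard and the (half-)spin representations in types $B$ and $D$;
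\item the representations of dimension $7$, $26$, $27$ and $56$ of $G_2$, $F_4$, $E_6$ and $E_7$.
\end{itemize}
The symplectic ones among them are the standard representation of $\fsp(V)$ and the representations in the table.

It remains to compute $t$. Complete $N$ to an $\fsl_2$-triple whose semisimple element $h$ is dominant. Since $N^2=0$ we have $\omega(h)=1$, and $t$ is the multiplicity of the eigenvalue $1$ of $h$ on $V$. In the classical cases let $h_1\ge h_2\ge\dots$ be the standard coordinates of $h$. They are integers.

In line (A) the coordinates are symmetric about zero, and $h_1+\dots+h_k=1$. So $h=(1,0,\dots,0,-1)$. In line (C) they are nonnegative, and $h_1+\dots+h_k=1$ with $k\geq 3$. So $h=(1,0,\dots,0)$. Counting weights in $\Lambda^k$, and in $\Lambda^k_{\mathrm{prim}}=\Lambda^k-\Lambda^{k-2}$, gives the stated values of $t$.

In line (S) the rank $n$ is at least $5$, and $h_1+\dots+h_{n-1}\pm h_n=2$ with $h_{n-1}\ge|h_n|$. So $h=(1,1,0,\dots,0)$ or $h=(2,0,\dots,0)$, which gives $t=g/2$ or $t=g$. In line (E) the numbers $\alpha_r(h)$ are nonnegative integers, and
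$$2\omega_7=2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7.$$
So $h=\omega_1^\vee=\theta^\vee$. Under $\fsl_2\times\fso_{12}$ the representation decomposes as $(2\otimes12)\oplus(1\otimes32)$, which gives $t=12$.\hfill$\Box$

{\em Proof of Proposition \ref{forms}.} Take $\fg$ and $V$ split over $\Qq$. Choose a coweight $\mu$ and a set $\Delta$ of strongly orthogonal roots as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & \text{(A)} & \text{(S)},\ t=g/2 & \text{(S)},\ t=g & \text{(C)} & \text{(E)}\\ \hline
\mu & \omega_1^\vee & \omega_1^\vee & \omega_1^\vee & \omega_n^\vee & \omega_7^\vee\\
\Delta & \{\alpha_1\} & \{\alpha_1\} & \{\alpha_1,\theta\} & \{\alpha_n\} & \{\alpha_7\}
\end{array}$$
Then $\alpha(\mu)=1$ for $\alpha\in\Delta$, and $\chi(\mu)\in\frac12+\Zz$ for every weight $\chi$ of $V$. In lines (A) and (S) we even have $\chi(\mu)=\pm\frac12$.

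The space $V$ carries a positive definite contravariant form $(\ ,\ )$. Its weight spaces are orthogonal, and a Chevalley basis can be chosen with $e_\alpha^T=e_{-\alpha}$ and $[e_\alpha,e_{-\alpha}]=\alpha^\vee$, where $T$ denotes the transpose. Put $N=\sum_{\alpha\in\Delta}e_\alpha$ and $h=\sum_{\alpha\in\Delta}\alpha^\vee$. Then $(N,h,N^T)$ is an $\fsl_2$-triple, and $h$ is conjugate to the element found in the previous proof. So $V$ is the sum of $t$ standard modules and a trivial module for this triple.

{\em Step 1: two anticommuting operators.} Write the invariant alternating form as $(Jx,y)$. Then $J^T=-J$, and $JYJ^{-1}=-Y^T$ for $Y\in\fg$. So $J$ normalizes $\fg$ and maps $V_\chi$ to $V_{-\chi}$. The operator $J^2=-J^TJ$ commutes with $\fg$, so it is a scalar. The elements $\exp(e_\alpha)\exp(-e_{-\alpha})\exp(e_\alpha)$ are orthogonal, and a product of them maps a highest weight vector $v_+$ to a lowest weight vector $v_-$ of the same length. We scale the alternating form so that $Jv_+=v_-$. Then $J^2=-1$.

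Let $\sigma$ act on $V_\chi$ by $(-1)^{\chi(\mu)-1/2}$. It is a symmetric involution, it anticommutes with $J$, and $\sigma e_\alpha\sigma=(-1)^{\alpha(\mu)}e_\alpha$. The operators $\sigma$ and $J$ generate an algebra $M\cong M_2(\Qq)$. Its commutant is identified by restriction with $\End(V^+)$, where $V^+=\ker(\sigma-1)$ has dimension $g$. Thus
$$\End(V)=M\otimes\End(V^+).$$
The symplectic adjoint $Y\mapsto J^{-1}Y^TJ$ is the tensor product of the canonical involution of $M$ and the transposition on $\End(V^+)$.

{\em Step 2: twisting.} As $\fg$ is stable under conjugation by $\sigma$ and by $J$, it is the sum of their joint eigenspaces:
$$\fg=(1\otimes\fa_0)\oplus(\sigma\otimes\fa_1)\oplus(J\otimes\fa_2)\oplus(\sigma J\otimes\fa_3),\qquad \fa_r\subset\End(V^+).$$
Define
$$\fri'=(1\otimes\fa_0)\oplus(i\otimes\fa_1)\oplus(j\otimes\fa_2)\oplus(ij\otimes\fa_3)\subset D\otimes\End(V^+).$$
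There is an isomorphism $D\otimes\ol{\Qq}\to M\otimes\ol{\Qq}$ which sends $i$ and $j$ to scalar multiples of $\sigma$ and $J$. It respects the canonical involutions, and it carries $\fri'\otimes\ol{\Qq}$ onto $\fg\otimes\ol{\Qq}$. So $\fri'$ is a Lie algebra which satisfies b). In any orthogonal basis $v_1,\dots,v_g$ of $V^+$ it satisfies a), with the positive rational numbers $a_r=(v_r,v_r)$.

{\em Step 3: the subalgebra $\fsl_2$.} The element $h$ commutes with $\sigma$ and anticommutes with $J$. For $N-N^T$ it is the other way round. Hence $h=\sigma\otimes P$ and $N-N^T=J\otimes P'$ with symmetric $P$ and $P'$. These two elements of $\fg$ anticommute, and $h^2=-(N-N^T)^2$ is a projector of rank $2t$. So $P$ and $P'$ commute, and $P^2=P'^2$ is a projector of rank $t$. Choose the $v_r$ to be joint eigenvectors, with eigenvalues $\epsilon_r,\epsilon'_r\in\{\pm1\}$ for $r\le t$ and eigenvalues $0$ for $r>t$.

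For $r\le t$ there is $u_r\in\{1,i,j,ij\}$ with $u_r^{-1}(\epsilon_ri)u_r=i$ and $u_r^{-1}(\epsilon'_rj)u_r=j$. Put $u=\diag(u_1,\dots,u_t,1,\dots,1)$ and $\fri=u^{-1}\fri'u$. The conjugates of $i\otimes P$, of $j\otimes P'$ and of their bracket give c). Conjugation by $u$ multiplies $a_r$ by the reduced norm of $u_r$, which is positive if $D$ is definite.

In lines (A) and (S) we have $\sigma=2\mu\in\fg$, so $i\otimes1\in\fri'$. Moreover the $1$-eigenspace of $h$ is the image of $N$. It lies in $V^+$, because $N$ raises the eigenvalue of $\mu$ by one. So all $\epsilon_r$ are $1$, and $u_r\in\{1,i\}$. These elements have positive norm and commute with $i$. Hence the $a_r$ stay positive in this case too, and d) holds. Finally we multiply the $a_r$ by a common denominator.\hfill$\Box$

\end{document}
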